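\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}
\newcommand{\lea}{\lessapprox}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\side}{side}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Measure Equivalence and the Heisenberg Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for concave $\varphi$, the discrete Heisenberg group and $\Z^4$ admit a $(\varphi,\varphi)$-integrable measure equivalence coupling if and only if $\int_1^\infty\varphi(t)t^{-2}\,dt<\infty$. In particular $\varphi(t)=t/\log t$ is impossible, which answers a question of Delabie, Koivisto, Le Ma\^itre and Tessera.
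\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A {\it measure equivalence coupling} between finitely generated groups $\Gamma$ and $\Lambda$ is a nonzero measure space $(\Omega,\mu)$ with commuting free measure preserving actions of the two groups, together with fundamental domains $\cX$ for $\Lambda$ and $\cY$ for $\Gamma$, both of finite measure. It is an {\it orbit equivalence} if $\cX=\cY$. When a point $\omega\in\cX$ is moved by $\gamma\in\Gamma$, exactly one element of $\Lambda$ returns it to $\cX$. This defines a {\it cocycle} $f_\omega:\Gamma\to\Lambda$, and exchanging the groups gives a second cocycle $g_\omega:\Lambda\to\Gamma$. If $\varphi:[0,\infty)\to[0,\infty)$ is continuous and concave with $\varphi(0)=0$, the coupling is {\it $(\varphi,\varphi)$-integrable} when
\begin{equation}\label{e:integrable}
\sum_{s}\int_{\cX}\varphi(|f_\omega(s)|)\,d\mu+\sum_{s'}\int_{\cY}\varphi(|g_\omega(s')|)\,d\mu<\infty ,
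\end{equation}
where $s$ and $s'$ run over finite generating sets and $|\cdot|$ is word length. Only the behaviour of $\varphi$ at infinity matters.

Without an integrability condition, all infinite amenable groups are orbit equivalent \cite{OW80}. With one, some of their geometry is remembered. Austin \cite{Aus16} proved that groups of polynomial growth coupled with $\varphi(t)=t$ have bi-Lipschitz asymptotic cones. On the other hand, Delabie, Llosa Isenrich and Tessera \cite{DLIT25} showed that any two such groups with the same degree of growth can be coupled with $\varphi(t)=t^p$ for all $p<1$. The first degree in which two different cones occur is four, and there the following was known.

\begin{theorem}[\cite{Aus16}, \cite{DKLMT22}]\label{t:known}
The discrete Heisenberg group and $\Z^4$ have no $(t,t)$-integrable coupling. They have an orbit equivalence which is $(\varphi,\varphi)$-integrable for $\varphi(t)=t/(\log t)^{a}$ and every $a>1$.
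\end{theorem}

Delabie, Koivisto, Le Ma\^itre and Tessera asked whether there is a measure equivalence coupling with $a=1$ \cite[Section 6.2]{DKLMT22}. We show that there is not, and we determine exactly which $\varphi$ are possible. Let $L(R)$ be the sum in \eqref{e:integrable} for $\varphi(t)=\min(t,R)$.

\begin{maintheorem}
For every measure equivalence coupling between the discrete Heisenberg group and $\Z^4$ there is $c>0$ such that
\begin{equation}\label{e:main}
L(R)\geq c\log R\quad\mbox{for all }R\geq2 .
\end{equation}
Moreover, for $\varphi$ as above the following are equivalent.
\begin{enumerate}
\item The groups have a $(\varphi,\varphi)$-integrable measure equivalence coupling.
\item The groups have a $(\varphi,\varphi)$-integrable orbit equivalence.
\item $\int_1^\infty\varphi(t)t^{-2}\,dt<\infty$.
\end{enumerate}
\end{maintheorem}

So for these two groups, Austin's obstruction persists over the whole range $0\leq a\leq1$, and the coupling of \cite{DKLMT22} is optimal. The new part of the theorem is \eqref{e:main}. Our proof needs both cocycles and uses the particular structure of these groups, and we make no claim about one-sided conditions or other nilpotent groups.

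The closest earlier results concern groups with different isoperimetric profiles. Correia \cite{Cor24} excluded the critical power for couplings between lattices of different ranks, Jiao \cite{Jia26} found the sharp logarithmic corrections for such lattices, and Correia \cite{Cor26} obtained integral tests for many more amenable groups. Like \cite{Jia26,Cor26}, we pass from truncated first moments to general $\varphi$ by superposition. Their lower bounds come from comparing isoperimetric profiles, however, and our two groups have the same profile.

Here is an outline of the argument. If \eqref{e:main} fails, there is a range of scales over which $f$ and the horizontal part of $g$ are close to linear maps. We find it from a one-variable Carleson type estimate along the cosets of the generators. This is a form of coarse differentiation; see \cite{Dor85,EFW12,Li14}, and \cite{Azz21} for the use of one-variable estimates along a family of curves. If the linear maps were bounded, then $f$ would collapse the center and could not preserve volume, as in \cite{Pan89,Aus16}. The difficulty is that their norms, $T$ for $f$ and $S$ for $g$, are unbounded, and errors of size $\sqrt T$ leave ample room for the missing volume.

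We therefore compare $T$ and $S$ in two ways. First, $g$ maps most of a Euclidean ball into a thin tube around one curve. This is a measurable relative of the theorems of Wenger and Young \cite{WY14} and Z\"ust \cite{Zus15} on maps into the Heisenberg group that factor through trees, and it shows that $T$ is not much larger than $S$. Second, $g$ maps parallel lines to curves which slide past one another in the central direction. The linearity of $f$ forces a given pair of curves to slide almost always the same way, so they rarely meet more than once. Counting these meetings shows that $S$ is much smaller than $T$, a contradiction.

\section{Preliminaries}

\subsection{Notation}
We will choose, in this order, a small absolute constant $\eta>0$, a large power of two $N_0$, and a very large integer $K$. They will determine a power of two $N\geq N_0$. The constants implicit in $\lec$, $\sim$ and $O(\cdot)$ may depend on $\eta$ and on the coupling, but not on $N_0$, $K$ or $N$. We write $a\lea b$ if $a\leq N^{C\eta}b$, where $C$ is absolute and in particular independent of $\eta$. Since $N_0$ is large, this notation absorbs constants and powers of $\log N$.

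Put $\vt=N^{-4\eta}$. A property holds for {\it most} points of a set if it fails on a subset of measure $O(\vt)$.

\subsection{The Heisenberg group}
Let $\bH=\R^2\times\R$ with the product
\[
(p,z)(p',z')=\big(p+p',\,z+z'+\tfrac12\det(p,p')\big).
\]
Write $\pi(p,z)=p=(x,y)$ and $h=\frac12xy-z$. Then
\begin{equation}\label{e:h}
h(PQ)=h(P)+y(P)\,x(Q)+h(Q).
\end{equation}
Let $d$ be the left invariant Carnot--Carath\'eodory metric and $\|P\|=d(1,P)$. It is geodesic, $\pi$ is $1$-Lipschitz, and
\[
\|P\|\sim|\pi P|+|z(P)|^{1/2}\sim|\pi P|+|h(P)|^{1/2}.
\]
Hence
\begin{equation}\label{e:slice}
d(P,P')\sim|y(P')-y(P)|+|h(P')-h(P)|^{1/2}\quad\mbox{if }x(P)=x(P').
\end{equation}
Rotations of $\R^2$ act by isometric automorphisms, so these formulas hold in any rotated coordinates.

From now on $\Gamma$ is the discrete Heisenberg group, generated by $X=(1,0,0)$ and $Y=(0,1,0)$. On $\Gamma$, $\|\cdot\|$ is comparable to word length. Since $[X^m,Y^n]=(0,0,mn)$, each $\gamma\in\Gamma$ is a product of $O(1)$ powers of $X$ and $Y$ with exponents $O(\|\gamma\|)$. We write $B(\rho)$ for the ball of radius $\rho$ about the identity in $\Gamma$, $\Z^4$ or $\Z$. In the first two groups $|B(\rho)|\sim\rho^4$ for $\rho\geq1$.

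\subsection{Couplings}
Fix a coupling between $\Gamma$ and $\Z^4$, and write both actions on the right as $*$. We normalize the cocycles by requiring
\[
\omega\gamma:=\omega*\gamma*(-f_\omega(\gamma))\in\cX,\qquad \omega+u:=\omega*(-u)*g_\omega(u)\in\cY
\]
for $\omega\in\cX$ and $\omega\in\cY$ respectively. These formulas define measure preserving actions of $\Gamma$ on $\cX$ and of $\Z^4$ on $\cY$, and
\[
f_\omega(\gamma\gamma')=f_\omega(\gamma)+f_{\omega\gamma}(\gamma'),\qquad g_\omega(u+u')=g_\omega(u)\,g_{\omega+u}(u').
\]
Translating $\cX$ by an element of $\Z^4$ does not change $L$, so we may assume that $G=\cX\cap\cY$ has positive measure. As in \cite{Aus16}, the point of $G$ is the following immediate fact. For $\omega\in G$, the maps $f_\omega$ and $g_\omega$ are inverse bijections between $\{\gamma:\omega\gamma\in G\}$ and $\{u:\omega+u\in G\}$, and $\omega\gamma=\omega+u$ for corresponding $\gamma$ and $u$.

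\begin{lemma}\label{l:density}
Let $\Gamma$, $\Z^4$ or $\Z$ act on $\cX$ or $\cY$ preserving $\mu$, and let $E$ be measurable, $\rho\geq1$ and $\tau>0$. The set $E'$ of $\omega\in E$ that are moved into $E$ by fewer than $\tau|B(\rho)|$ elements of $B(\rho)$ has measure $O(\tau)$.
\end{lemma}

\begin{proof}
Any point is moved into $E'$ by at most $\tau|B(\rho)|$ elements of $B(\rho/2)$. Now integrate.
\end{proof}

\subsection{Slopes}\label{s:slopes}
Assume that \eqref{e:main} fails for our coupling. All the lemmas below are proved under this assumption. Put $\ve=N_0^{-20}$. As $L$ is nondecreasing, we can choose $K$ as large as we like with
\[
L(R)\leq\ve K,\qquad R=8^K .
\]
Let $e_1,\dots,e_4$ be the standard basis of $\Z^4$. We consider the finitely many sequences of functions $F_n(\omega)$ of the following types:
\begin{enumerate}
\item a coordinate of $f_\omega(s^n)$, where $s\in\{X,Y\}$;
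\item a coordinate of $\pi g_\omega(ne_i)$;
\item $\|g_\omega(ne_i)\|$;
\item $\sum_{0\leq j<n}\one_G(\omega+je_i)$.
\end{enumerate}
Let $U$ be the corresponding map $\omega\mapsto\omega s$ or $\omega\mapsto\omega+e_i$. Type (3) is subadditive over $U$, and we set $\tilde F_n=\min(F_n,R)$. The other types are additive, and we let $\tilde F_n=\sum_{j<n}\tilde F_1\circ U^j$, where $\tilde F_1$ is $F_1$ truncated to $[-R,R]$. Outside a set of measure $O(2^KL(R)/R)=O(2^{-K})$ we have $\tilde F_n=F_n$ for all $n\leq2^K$. Put $\ve_F=1/K$ for type (4) and $\ve_F=\ve$ otherwise.

Let $\Phi$ be the even convex function with $\Phi(0)=0$ and $\Phi''(x)=(1+|x|)^{-1-\eta}$. Then $\Phi(x)\lec|x|$. Set
\[
E(n)=\int\Phi(\tilde F_n/n)\,d\mu .
\]
By convexity $nE(n)$ is subadditive. In particular $E(2^j)$ is nonincreasing in $j$, and $E(1)\lec\ve_FK$.

We also need to follow the density of $G$ through the scales. Let $\cA_j$ be the operator on $L^2(\cX)$ that averages over $B(2^j)$, and let $w_0=\one_G$ and $w_j=\cA_j^2w_{j-1}$. Define $w_j'$ on $\cY$ in the same way. Since $\cA_j^2$ is a positive self-adjoint contraction,
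\[
\|w_j-w_{j-1}\|_2^2\leq\|w_{j-1}\|_2^2-\|w_j\|_2^2 .
\]
Thus the nonnegative numbers
\[
d_j=\sum_F\frac{E(2^{j-1})-E(2^j)}{\ve_F}+K\|w_{j+10}-w_{j+9}\|_2^2+K\|w'_{j+10}-w'_{j+9}\|_2^2
\]
have sum $O(K)$. By the weak type maximal inequality on $\Z$, there is $k\in[K/2,K]$ with $d_{j+1}+\dots+d_k\lec k-j$ for all $0\leq j<k$. Fix this $k$. Then
\begin{equation}\label{e:goodk}
E(2^j)-E(2^k)\lec\ve_F(k-j),\qquad\|w_{k+10}-w_{j+10}\|_2\lec\frac{k-j}{\sqrt K},
\end{equation}
and likewise for $w'$.

Replace $\Omega$ by its product with $\{0,\dots,2^{k-1}-1\}$, with the uniform probability and the trivial action on the new coordinate $\theta$. This changes none of the quantities above. The {\it slope} of $F$ is
\[
\alpha(\omega)=2^{-k}\tilde F_{2^k}(U^{-\theta}\omega).
\]

\begin{lemma}\label{l:line}
If $1\leq n'\leq n\leq2^{k-1}$, $M\geq1$ and $\tau>0$, then
\[
\mu\{|\alpha|\leq M,\ |F_{n'}-n'\alpha|\geq\tau n\}\lec\ve_F\log(2^k/n)\frac{(M+\tau)^{1+\eta}}{\tau^2}+2^{-K}.
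\]
\end{lemma}

\begin{proof}
The general case follows from the case $n'=n$, applied with $\tau n/n'$ in place of $\tau$, because $(n'/n)^{1-\eta}\log(2^k/n')\lec\log(2^k/n)$. So let $n'=n$. Expanding $m$ in base two and using subadditivity and \eqref{e:goodk}, we get
\begin{equation}\label{e:binary}
m\big(E(m)-E(2^k)\big)\lec\ve_F\,n\log(2^k/n)\quad\mbox{for }1\leq m\leq n .
\end{equation}
Cut $[0,2^k)$ at the integers in one residue class modulo $n$. For a piece $I=[p,p+m)$ let $\alpha_I=m^{-1}\tilde F_m\circ U^p$, and let $\bar\alpha=2^{-k}\tilde F_{2^k}$. Put
\[
\Psi(x,y)=\Phi(x)-\Phi(y)-\Phi'(y)(x-y)\geq0 .
\]
The sum $\sum_I|I|(\alpha_I-\bar\alpha)$ vanishes in the additive cases. For type (3), both this sum and $\Phi'(\bar\alpha)$ are nonnegative. Hence, by \eqref{e:binary},
\[
\sum_I|I|\int\Psi(\alpha_I,\bar\alpha)\leq\sum_I|I|\big(E(|I|)-E(2^k)\big)\lec\ve_F2^k\log(2^k/n).
\]
Keep only the pieces of length $n$ and average over the residue classes. Since $U$ preserves $\mu$ and $\theta$ is uniform, this gives
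\[
\int\Psi(\tilde F_n/n,\alpha)\,d\mu\lec\ve_F\log(2^k/n).
\]
Finally, $\Psi(x,y)\gec\tau^2(M+\tau)^{-1-\eta}$ when $|y|\leq M$ and $|x-y|\geq\tau$.
\end{proof}

The slopes of type (1) form a linear map $A(\omega):\R^2\to\R^4$. Those of type (2) form vectors $b_i(\omega)\in\R^2$, and we call those of type (3) $\sigma_i(\omega)$. Outside a set of measure $O(2^{-K})$, which we include in all exceptional sets below, truncation does not affect the slopes and $|b_i|\leq\sigma_i$. Put
\[
T_\omega=1+|A(\omega)|,\qquad S_\omega=1+\max_i\sigma_i(\omega).
\]
Both functions have integral $O(K)$.

We now define $N$. Let
\[
\mathfrak m=\int w_{k+10}T_\omega^\eta\,d\mu+\int w'_{k+10}S_\omega^\eta\,d\mu\gec1 .
\]
Since $\sum_j2^{-j\eta}<\infty$, there is a power of two $N_1\geq 1$ with
\begin{equation}\label{e:N1}
\int_{\{T_\omega\geq N_1\}}w_{k+10}\,d\mu+\int_{\{S_\omega\geq N_1\}}w'_{k+10}\,d\mu\gec\mathfrak mN_1^{-2\eta}.
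\end{equation}
The left side is $O(1)$ and $O(K/N_1)$, so $\mathfrak m\lec N_1^{2\eta}$ and $N_1^{1-2\eta}\lec K$. Set
\[
N=\max(N_0,N_1),\qquad D=10^5/\eta,\qquad r=\lfloor2^kN^{-D-100}\rfloor .
\]
For large $K$ we have $N\leq K^2$, so $r$ and $2^K$ exceed any fixed power of $N$. The geometric arguments will take place at scales near $r$.

\subsection{Affine approximation}
We first show that near $G$ the slopes hardly depend on the base point.

\begin{lemma}\label{l:stable}
For $M\geq 1$,
\begin{equation}\label{e:apriori}
\mu\{\omega\in G:\max(T_\omega,S_\omega)>M\}\lec N^\eta M^{-\eta/2}.
\end{equation}
Moreover, given $\gamma\in\Gamma$ and $u\in\Z^4$ of length at most $N^{100}r$, all $\omega\in G$ outside a set of measure $N^{-1000}$ satisfy
\[
|A(\omega\gamma)-A(\omega)|+\sum_i|b_i(\omega+u)-b_i(\omega)|+\sum_i|\sigma_i(\omega+u)-\sigma_i(\omega)|\leq N^{-20}.
\]
\end{lemma}

\begin{proof}
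We treat $\Gamma$; the argument for $\Z^4$ is the same. Write $w_j(\omega)=\sum_\gamma\kappa_j(\gamma)\one_G(\omega\gamma)$. Here $\kappa_j$ is the law of a product of independent uniform elements, two from each of $B(2^j),\dots,B(2)$, and it is supported in $B(2^{j+2})$. For $j=k+10$, the product of the first two factors has density $\gec2^{-4k}$ on $B(2^{k+9})$, and the product of the others lies in $B(2^{k+8})$ with probability $\gec1$. So $\kappa_{k+10}\gec2^{-4k}$ on $B(2^{k+2})$.

Let $p(\omega)$ be the proportion of $\gamma'\in B(2^k)$ with $\omega\gamma'\in G$. It follows that $p(\omega)\lec w_{k+10}(\omega\gamma_0)$ whenever $\|\gamma_0\|\leq2^{k+1}$. By Lemma \ref{l:density}, $\mu(G\cap E)\lec\tau+\tau^{-1}\int_Ep$ for every set $E$ and every $\tau>0$. Optimizing in $\tau$ gives
\begin{equation}\label{e:shifted}
\mu\{\omega\in G:T_{\omega\gamma_0}>M\}\lec(\mathfrak mM^{-\eta})^{1/2}\lec N^\eta M^{-\eta/2},
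\end{equation}
even if $\gamma_0$ depends on $\theta$. This proves \eqref{e:apriori}.

Away from the truncation set, the column of $A(\omega\gamma)-A(\omega)$ corresponding to $s$ is $2^{-k}$ times the difference of the values of
\[
f_\omega(\gamma s^j)-f_\omega(s^j)=f_{\omega s^j}(s^{-j}\gamma s^j)
\]
at $j=2^k-\theta$ and $j=-\theta$. We have $\|s^{-j}\gamma s^j\|\lec2^kN^{-D/2}$. Write this element as a product of $O(1)$ powers of generators, and apply \eqref{e:shifted} and Lemma \ref{l:line} to each, with $n\sim2^kN^{-D/2}$ and $\tau=M=N^{D/4}$. (A negative power is treated from its other endpoint.) Outside a set of measure $O(N^{-10^4})$, the column is $O(N^{-D/4})$.
\end{proof}

\begin{lemma}\label{l:affine}
Let $N^{-40}r\leq n\leq N^{60}r$, $1\leq M\leq N^9$ and $N^{-10}\leq\tau\leq N^{200}$.
\begin{enumerate}
\item[(a)] If $\|\gamma\|\leq n$, the set of $\omega\in G$ with $T_\omega\leq M$ and $|f_\omega(\gamma)-A(\omega)\pi\gamma|\geq\tau n$ has measure $\lea\ve(M+\tau)\tau^{-2}$.
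\item[(b)] Let $|u|\leq N^{60}r$ and $|m|\leq n$. For $P=g_{\omega+u}(me_i)$ put
\[
Z=\frac{|\pi P-mb_i(\omega)|+\big|\|P\|-|m|\sigma_i(\omega)\big|}{n}.
\]
The set of $\omega\in G$ with $S_\omega\leq M$ and $Z\geq\tau$ has measure $\lea\ve(M+\tau)\tau^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), write $\gamma$ as a product of $O(1)$ powers of generators. Apply Lemma \ref{l:line} to each power, and use Lemma \ref{l:stable} to replace the slope at its base point by the slope at $\omega$. Note that $\log(2^k/n)\lec\log N$ and $N^{-1000}\leq\ve/\tau$. Part (b) is the same with a single power.
\end{proof}

We will often use (b) in integrated form. On $G\cap\{S_\omega\leq M\}$ we have $Z\leq N^{200}$ outside a set of measure $N^{-190}$, and
\begin{equation}\label{e:excess}
\int_{G\cap\{S_\omega\leq M\}}\big(\min(Z,N^{200})-\xi M\big)_+\,d\mu\lea\frac1\xi\quad\mbox{for }N^{-10}\leq\xi\leq1 .
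\end{equation}
We only apply this to $O(N^{40})$ increments at a time, so the cutoff at $N^{200}$ can be ignored.

\begin{lemma}\label{l:straight}
Let $N^{-10}r\leq n\leq N^{55}r$, $|m|\leq n$, $1\leq M\leq N^9$ and $N^{-5}\leq\xi\leq1$. Outside a set of measure $\lea\xi^{-2}/M$, every $\omega\in G$ with $S_\omega\leq M$ satisfies
\[
|\pi g_\omega(me_i)-mb_i(\omega)|\lec\xi Mn,\qquad|z(g_\omega(me_i))|\lec\xi M^2n^2 .
\]
\end{lemma}

\begin{proof}
Split $me_i$ into $J=N^{20}$ steps of length at most $\lceil n/J\rceil$, so that $g_\omega(me_i)=P_1\cdots P_J$. Let $Z_j$ be the corresponding errors from Lemma \ref{l:affine}(b) at scale $\lceil n/J\rceil$. By \eqref{e:excess} and Markov's inequality, $\sum Z_j\leq2\xi MJ$ outside a set of the stated measure. Then the vectors $\pi P_j$ differ from multiples of $b_i(\omega)$ by a total of $O(\xi Mn)$, which gives the first estimate. Also
\begin{align*}
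|z(P_1\cdots P_J)|&\lec\sum_j\|P_j\|^2+\sum_{j<l}|\det(\pi P_j,\pi P_l)|\\
&\lec\frac{M^2n^2}J+(\xi Mn)^2+\xi M^2n^2 .\qedhere
\end{align*}
\end{proof}

\section{Proof of the Main Theorem}

We keep the assumption and the notation of Section \ref{s:slopes}. The contradiction comes from three lemmas. The first says that both cocycles stretch by a large factor on a fairly large set.

\begin{lemma}[Stretching Lemma]\label{l:stretch}
After relabelling the $e_i$, there are numbers $T,S\in[N^{1/5},N^8]$ with $T\lea K$, and a set $G_*\subseteq G$ with $\mu(G_*)\geq N^{-3\eta}$, such that
\begin{equation}\label{e:class}
T\leq T_\omega\leq2T,\qquad S\leq S_\omega\leq2S
\end{equation}
and $|b_1(\omega)|\sim S$ for all $\omega\in G_*$.
\end{lemma}

Note that $\mu(G_*)$ is much larger than $\vt$, so boundedly many properties that hold for most points of $G_*$ hold simultaneously somewhere. The other two lemmas compare these numbers $T$ and $S$.

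\begin{lemma}[Tube Lemma]\label{l:tube}
$T\lea S$.
\end{lemma}

\begin{lemma}[Shear Lemma]\label{l:shear}
$N^{1/200}S\lea T$.
\end{lemma}

Together they give $N^{1/200}\leq N^{C\eta}$ with $C$ absolute, which is false for small $\eta$. This proves \eqref{e:main}. We now deduce the equivalence of (1), (2) and (3). Clearly (2) implies (1).

Assume (1). Since $\varphi$ is concave and nonnegative, we can write
\[
\varphi(t)=c_\infty t+\int_0^\infty\min(t,R)\,d\nu(R)
\]
with $c_\infty\geq0$ and $\nu$ a positive measure. The sum in \eqref{e:integrable} equals $c_\infty L(\infty)+\int L\,d\nu$. By \eqref{e:main}, $c_\infty=0$ and $\int_2^\infty\log R\,d\nu<\infty$. Hence
\[
\int_1^\infty\frac{\varphi(t)}{t^2}\,dt=\varphi(1)+\int_1^\infty\log R\,d\nu(R)<\infty .
\]

For (3)$\Rightarrow$(2) we use the F\o lner tiling construction of \cite{DKLMT22}, and recall why its tails are $O(1/t)$. In this paragraph only, write $\Gamma$ as $\Z^3$ with product $(x+x',y+y',z+z'+xy')$. Let $\Delta(x,y,z)=(2x,2y,4z)$ and $\cD=\{0,1\}^2\times\{0,1,2,3\}$. The set
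\[
\cD_j=\cD\,\Delta(\cD)\cdots\Delta^{j-1}(\cD)=\{0\leq x,y<2^j,\ 0\leq z-q(x,y)<4^j\}
\]
is a transversal for $\Gamma/\Delta^j\Gamma$, where $q=\sum_{i<l}2^{i+l}x_iy_l$ in terms of binary digits. This identifies $\cD^{\mathbb N}$ with the $2$-adic Heisenberg group, on which $\Gamma$ acts freely by left translation. Multiplication by $X$ or $Y$ with a binary carry of length $i$ changes $z-q$ by $O(2^j+4^i)$. So it removes from $\cD_j$ a proportion
\[
\lec\sum_{i\leq j}2^{-i}(2^j+4^i)4^{-j}\lec2^{-j}.
\]
Thus a generator changes a digit beyond the first $j$ with probability $O(2^{-j})$. Conversely, any change of the first $j$ digits is made by an element of length $O(2^j)$. The action of $\Z^4$ on its $2$-adic completion $(\{0,1\}^4)^{\mathbb N}$ has the same two properties. Both alphabets have sixteen letters, and a bijection between them gives an orbit equivalence whose cocycles have tails $O(1/t)$. The sum in \eqref{e:integrable} is then $\lec\varphi(1)+\int_1^\infty\varphi'(t)t^{-1}dt$, which is finite under (3) because $\varphi'(t)\leq\varphi(t)/t$.

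It remains to prove the three lemmas, and we give each its own section.

\section{Proof of the Stretching Lemma}

\subsection{One slope is large}

\begin{lemma}\label{l:large}
$\mu\{\omega\in G:\max(T_\omega,S_\omega)\geq N/2\}\gec N^{-2\eta}$.
\end{lemma}

\begin{proof}
{\bf Case 1:} $N=N_1$. Suppose the first integral in \eqref{e:N1} is $\gec N^{-2\eta}$; the other case is identical. Choose $j$ with $r/2<2^{j+2}\leq r$. By \eqref{e:goodk},
\[
\|w_{k+10}-w_j\|_2\lec K^{-1/2}\log N\lec N^{-1/3}.
\]
Therefore
\[
N^{-2\eta}\lec\int_{\{T_\omega\geq N\}}w_j\,d\mu=\sum_{\gamma\in B(r)}\kappa_j(\gamma)\,\mu\{\omega\in G:T_{\omega\gamma^{-1}}\geq N\},
\]
and Lemma \ref{l:stable} finishes this case.

{\bf Case 2:} $N=N_0$, so that $\ve=N^{-20}$. Apply Lemma \ref{l:affine}(a) with $M=N$ and $\tau=N^{-2}$, and also Lemma \ref{l:density}. Outside a set of measure $O(1/N)$, each $\omega\in G$ with $T_\omega\leq N$ has $\gec N^{-1}r^4$ elements $\gamma\in B(r)$ with
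\[
\omega\gamma\in G\quad\mbox{and}\quad|f_\omega(\gamma)-A(\omega)\pi\gamma|\leq N^{-2}r .
\]
The map $f_\omega$ sends these injectively into the $N^{-2}r$-neighborhood of a two-dimensional disc of radius $Nr$. That set has only $O(N^{-2}r^4)$ lattice points, so there is no such $\omega$. Hence $T_\omega>N$ on all of $G$ except a set of measure $O(1/N)$.
\end{proof}

Discard from the set in Lemma \ref{l:large} the points where $\max(T_\omega,S_\omega)>N^8$ or $T_\omega>KN^{3\eta}$. By \eqref{e:apriori} and Markov's inequality, they have measure $O(N^{-3\eta})$. Pigeonholing over $O(\log^2N)$ dyadic pairs, we find $T,S\in[1,N^8]$ with $\max(T,S)\geq N/4$ and $T\lea K$, and a set $G_*$ of measure at least $2N^{-3\eta}$ on which \eqref{e:class} holds. We can also arrange that on $G_*$ we have $S_\omega=1+\sigma_1(\omega)$, and $|A(\omega)\pi s|\geq|A(\omega)|/2$ for a fixed $s\in\{X,Y\}$.

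\subsection{Both slopes are large}
The next lemma says that a large slope prevents balls in the two groups from having much in common.

\begin{lemma}\label{l:count}
Let $r\leq\rho\leq Nr$. There is a set $G'$ consisting of most points of $G_*$ with the following property. If $\omega\in G$, and $B\subseteq\bH$ and $B'\subseteq\R^4$ are balls of radius $\rho$, then
\[
\#\{\gamma\in B\cap\Gamma:\omega\gamma\in G',\ f_\omega(\gamma)\in B'\}\lea\frac{\rho^4}{\max(T,S)} .
\]
\end{lemma}

\begin{proof}
Let $C$ be a large constant. For $C\rho/T\leq n\leq2\rho$, Lemma \ref{l:affine}(a) with $\tau\sim T$ shows that the set of $\omega\in G_*$ with $|f_\omega(s^n)|\leq2\rho$ has measure $\lea1/T$. Part (b) gives the analogous statement for $g$. So for most $\omega\in G_*$,
\begin{align*}
\#\{0\leq n\leq2\rho:|f_\omega(s^n)|\leq2\rho\}&\lea\rho/T,\\
\#\{0\leq n\leq2\rho:\|g_\omega(ne_1)\|\leq2\rho\}&\lea\rho/S .
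\end{align*}
Let $G'$ be the set of these $\omega$. The ball $B$ meets $O(\rho^3)$ cosets $\gamma\langle s\rangle$, since each of them has at least $\rho$ points in the doubled ball. On each coset, apply the first bound at the earliest point being counted. This gives a total $\lea\rho^4/T$. Counting the images $f_\omega(\gamma)$ along the cosets of $\Z e_1$ that meet $B'$ gives $\rho^4/S$ in the same way.
\end{proof}

Take $\rho=r$. By Lemma \ref{l:affine}(a) with $\tau=N^{C\eta}T$, for most $\omega\in G_*$ we have $|f_\omega(\gamma)|\lea Tr$ for all but $N^{-5\eta}r^4$ elements $\gamma\in B(r)$. By Lemma \ref{l:density}, most $\omega\in G'$ have $\gec\vt r^4$ elements $\gamma\in B(r)$ with $\omega\gamma\in G'$. Choose $\omega$ with both properties. A Euclidean ball of radius $\lea Tr$ is covered by $\lea T^4$ balls of radius $r$, so Lemma \ref{l:count} gives $r^4\lea T^4r^4/S$. Thus $S\lea T^4$.

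Exchanging the groups, and splitting $u\in B(r)$ into four coordinate steps to apply Lemma \ref{l:affine}(b), we get $T\lea S^4$. As $\max(T,S)\geq N/4$, it follows that $T,S\geq N^{1/5}$.

Finally, let $\xi$ be a small constant. By Lemmas \ref{l:affine}(b) and \ref{l:straight}, most $\omega\in G_*$ satisfy
\[
Sr\lec\|g_\omega(re_1)\|\lec\big(|b_1(\omega)|+\sqrt\xi\,S\big)r,
\]
and hence $|b_1(\omega)|\sim S$. Removing the other points from $G_*$ completes the proof of Lemma \ref{l:stretch}. From now on we write $e=e_1$.

\section{Proof of the Tube Lemma}

We will show that $g_\omega$ maps most of $B(r/2)$ within distance $\lea r$ of a curve of length $O(Sr)$, and then apply Lemma \ref{l:count}.

\subsection{Grids}
Let $c_0\in(0,1)$ be a constant with $|b_1|\geq c_0S$ on $G_*$. Put $J=N^{20}$ and $n=\lceil C_0r/J\rceil$, where $C_0$ is a large constant. Given $v\in B(r)\subseteq\Z^4$, choose a path $0=v_0,v_1,\dots,v_J=v$ whose steps are parallel to coordinate axes and have length at most $n$, and of which only $O(r/n)$ are nonzero. For $\omega\in G_*$ and $0\leq i,j\leq J$ let
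\[
P(i,j)=g_\omega\big((i-J/2)ne+v_j\big).
\]
Extend $P$ to the edges of the grid $[0,J]^2$ by geodesics in $\bH$. The image of a grid line with $j$ fixed is a {\it row}, and with $i$ fixed a {\it column}. The bottom row does not depend on $v$.

The {\it excess} of an edge is $n(Z-c_0S/2)_+$, with $Z$ as in Lemma \ref{l:affine}(b), and $\exc$ denotes the total excess of a set of edges. Rotate $\bH$ so that $b_1(\omega)$ points along the positive $x$-axis. Then, up to an error no larger than its excess, every edge has length at most $3Sn$, and every edge of a row increases $x$ by at least $c_0Sn/2$.

By \eqref{e:excess} and Markov's inequality, there is $\kappa$ with $N^{10\eta}\leq\kappa\lea1$ for which the following holds. For each $v$, all $\omega\in G_*$ outside a set of measure $N^{-10\eta}$ satisfy
\begin{equation}\label{e:grid}
\begin{gathered}
\sum_{Q}\side(Q)\exc(\partial Q)\leq\kappa nJ^2,\\
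\exc(\mbox{rows }0,J)+\exc(\mbox{columns }0,J/2,J)\leq\kappa r,
\end{gathered}
\end{equation}
where $Q$ runs over the dyadic subsquares of $[0,J]^2$ of side at least one. Put $\rho=\kappa^2r$.

\begin{lemma}\label{l:rows}
If \eqref{e:grid} holds, then all but $O(J/\kappa)$ of the vertices $P(i,J)$ with $|i-J/2|n\leq r$ lie within distance $O(\rho)$ of the bottom row.
\end{lemma}

We first see how this implies the Tube Lemma. For most $\omega\in G_*$, \eqref{e:grid} holds for all but $O(N^{-6\eta}r^4)$ choices of $v$. Each $u\in B(r/2)$ can be written as $(i-J/2)ne+v$, with $v\in B(r)$ and $|i-J/2|n\leq r$, in $\gec J$ ways. So for all but $O(N^{-6\eta}r^4)$ points $u\in B(r/2)$, the point $g_\omega(u)$ lies within $O(\rho)$ of the bottom row. This row has length $O(Sr)$, so its neighborhood is covered by $O(S)$ balls of radius $\rho$.

Let $G'$ be given by Lemma \ref{l:count} for this $\rho$. By Lemma \ref{l:density}, we may choose $\omega$ so that, in addition, $\omega+u\in G'$ for $\gec\vt r^4$ points $u\in B(r/2)$. Then $\vt r^4\lea S\rho^4/T$, that is, $T\lea S$.

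\subsection{Proof of Lemma \ref{l:rows}}
The bounds on the edges have the following consequence.
\begin{itemize}
\item[$(*)$] Suppose two points both lie on the top row, or both on the bottom row, and their $x$-coordinates differ by at most $t$. Then they are separated by $O((t+\kappa r)/(Sn))$ edges, and their distance is $O(t+\kappa r)$.
\end{itemize}
The three columns in \eqref{e:grid} have length $O(Sr)$, with a constant independent of $C_0$. Using the middle one, we see that the vertices in the lemma have $|x|\leq C_1Sr$, with $C_1$ independent of $C_0$. Let $I=[-2C_1Sr,2C_1Sr]$, and fix $C_0$ so large that the columns $0$ and $J$ lie on opposite sides of the slab $\{x\in I\}$.

For a path $c$ in the grid and almost every $t\in\R$, let $H_c(t)$ be the sum of $\pm h$ over the points where the image of $c$ crosses the plane $\{x=t\}$. The sign is that of the crossing. This quantity is additive in $c$ and changes sign when $c$ is reversed. Suppose $c$ is closed and its image has length $\lambda$. Then the signs add up to zero, and by \eqref{e:slice} the values of $h$ at the crossings differ by $O(\lambda^2)$. The number of crossings has integral at most $\lambda$, so
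\begin{equation}\label{e:cubic}
\int|H_c(t)|\,dt\lec\lambda^3 .
\end{equation}

{\bf Claim:} $|H_{\rm top}(t)-H_{\rm bottom}(t)|\leq\rho^2$ for all $t\in I$ outside a set of length $O(Sr/\kappa)$.

Call a dyadic square $Q$ {\it heavy} if $\exc(\partial Q)>Sn\side(Q)$. By \eqref{e:grid},
\[
\sum_{Q\ \rm heavy}\side(Q)^2\leq\kappa J^2/S ,
\]
and in particular $[0,J]^2$ is not heavy. Starting from it, subdivide each square unless it has side one or has a heavy child. None of the resulting squares is heavy, so the image of each boundary has length $\lambda_Q\lec Sn\side(Q)$. Those with side greater than one satisfy $\sum\side(Q)^2\leq4\kappa J^2/S$.

For the resulting squares with $\side(Q)>\kappa^2J/S$ we therefore have
\[
\sum\lambda_Q\lec Sn\,\frac{\kappa J^2/S}{\kappa^2J/S}\lec\frac{Sr}\kappa ,
\]
and we discard the values of $x$ taken on their boundaries. For the other squares, as $J\geq S^2$,
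\[
\sum\lambda_Q^3\lec(Sn)^3\Big(J^2+\frac{\kappa J^2}S\cdot\frac{\kappa^2J}S\Big)\lec\kappa^3Sr^3 .
\]
On $I$ the side columns contribute nothing, so $H_{\rm bottom}-H_{\rm top}=\sum_QH_{\partial Q}$. The claim now follows from \eqref{e:cubic} and Markov's inequality.

Call $t\in I$ {\it good} if it satisfies the claim and each of the two rows crosses $\{x=t\}$ at most $\kappa$ times. The rows have length $O(Sr)$, so the other $t$ have total length $O(Sr/\kappa)$. Let $\Delta y(t)$ and $\Delta h(t)$ be the differences of $y$ and $h$ between the points where the two rows first meet $\{x=t\}$. Along each row the signs of the crossings add up to one, and by $(*)$ and \eqref{e:slice} the values of $h$ at the crossings differ by $O(\kappa^2r^2)$. Hence $|\Delta h(t)|\lec\rho^2$ for good $t$.

If $t$ and $t'$ are good and $\rho\leq t'-t\leq3\rho$, then $(*)$ and \eqref{e:h} give
\[
\Delta h(t')-\Delta h(t)=(t'-t)\Delta y(t)+O(\rho^2).
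\]
So $|\Delta y(t)|\lec\rho$, and by \eqref{e:slice} the rows are within $O(\rho)$ of each other at level $t$.

Now cut $I$ into intervals of length $\rho$. For all but $O(Sr/(\kappa\rho))$ of them, both the interval and the second one to its right contain a good point. By $(*)$, the vertices of the top row over such an interval are within $O(\rho)$ of the bottom row. Each remaining interval carries $O(\rho/(Sn))$ vertices, for a total of $O(J/\kappa)$. This proves Lemma \ref{l:rows}, and with it the Tube Lemma.

\section{Proof of the Shear Lemma}

Throughout this section we use that $T\lea S$.

\subsection{Estimates for all pairs}
We will need to compare points chosen with knowledge of the cocycles. So we first turn the estimates of Section 2 into estimates that hold for every pair of points in a large set.

\begin{lemma}\label{l:pairs}
For $N^{-5}\leq\xi\leq1$ there is $G(\xi)\subseteq G$ with $\mu(G\setminus G(\xi))\lea\xi^{-2}/T$ such that the following holds, with constants independent of $\xi$. Let $\omega$ and $\omega'=\omega\gamma$ belong to $G(\xi)$, and let $u=f_\omega(\gamma)$.
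\begin{enumerate}
\item[(i)] If $\|\gamma\|\leq N^{50}r$, then $|A(\omega')-A(\omega)|\lec N^{-20}$. If also $T_\omega\leq3T$, then
\[
|u-A(\omega)\pi\gamma|\lec\xi T(\|\gamma\|+r).
\]
\item[(ii)] If $|u|\leq N^{50}r$, then the values of $b_i$ and $\sigma_i$ at $\omega$ and $\omega'$ differ by $O(N^{-20})$. If also $S_\omega\leq3S$ and $u=me$, then
\[
|\pi\gamma-mb_1(\omega)|\lec\xi(S|m|+r),\qquad|z(\gamma)|\lec\xi(S|m|+r)^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c>0$ be a small absolute constant. Remove from $G$ those $\omega$ for which more than a proportion $c$ of the $\gamma'\in B(2N^{50}r)$ violate Lemma \ref{l:stable}. For each dyadic $n\in[r,2N^{50}r]$, also remove those $\omega$ with $T_\omega\leq4T$ for which more than a proportion $c$ of the $\gamma'\in B(2n)$ have $|f_\omega(\gamma')-A(\omega)\pi\gamma'|>\xi Tn$. By Lemma \ref{l:affine}(a) we have removed measure $\lea\xi^{-2}/T$.

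If $\|\gamma\|\leq n$, then $B(2n)\cap\gamma B(2n)\supseteq B(n)$. So there is $\gamma'$ which is not a violation for $\omega$ and such that $\gamma^{-1}\gamma'$ is not a violation for $\omega'$. Used at the largest scale, this compares $A(\omega)$ and $A(\omega')$ with $A(\omega\gamma')$. Used with $n\sim\|\gamma\|+r$, together with the identity $u=f_\omega(\gamma')-f_{\omega'}(\gamma^{-1}\gamma')$, it gives the rest of (i).

The first part of (ii) is obtained in the same way from balls in $\Z^4$. For the second, make the analogous removals for Lemma \ref{l:straight}, with $M=4S$, on the intervals $[-2n,2n]$ for dyadic $n\in[r/S,2N^{50}r]$. They have measure $\lea\xi^{-2}/S\lea\xi^{-2}/T$. Taking $n\sim|m|+r/S$, we can write
\[
\gamma=g_\omega(m'e)\,g_{\omega'}((m'-m)e)^{-1},
\]
where both factors satisfy Lemma \ref{l:straight}. Their projections have length $O(Sn)$ and lie within $O(\xi Sn)$ of multiples of $b_1(\omega)$. So the determinant in the product formula is $O(\xi S^2n^2)$, and (ii) follows.
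\end{proof}

\subsection{Choosing a base point}
Let $\delta=1/200$ and set
\[
t=N^{-5\eta}r,\qquad\ell=N^{2\delta}r,\qquad n=\lceil\ell/S\rceil,\qquad a=\lceil N^\delta Tr/S\rceil .
\]
We use three accuracies. Let $\xi_0$ be a small constant, let $\xi_1=N^{-5\delta}$, and let $\xi_2=N^{C\eta}T^{-1/2}$ with $C$ so large that most points of $G$ lie in $G(\xi_2)$. By taking intersections we may assume $G(\xi_2)\subseteq G(\xi_1)\subseteq G(\xi_0)$. Since $T\geq N^{1/5}$ and $a\lea N^\delta r$,
\begin{equation}\label{e:sizes}
\xi_2Tr+a\leq N^{-\delta}\xi_1Tr,\qquad\xi_1\ell^2=N^{-\delta}r^2,\qquad a/n\sim N^{-\delta}T .
\end{equation}

A {\it block} is an interval of integers $[in,(i+1)n)$ with $|i|n\leq C_2a$, where $C_2$ is a large constant. Call $\omega\in G$ {\it regular} if every block contains at least $\vt n/4$ integers $m$ with $\omega+me\in G(\xi_0)$.

{\bf Claim 1:} Most points of $G$ are regular.

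Let $\alpha$ be the slope of type (4) in the direction $e$. Averaging over $\theta$ shows that $\mu(G\cap\{\alpha<\vt\})\lec\vt$. Moreover $\alpha$ changes by $O(a2^{-k})$ when $\omega$ is moved by $me$ with $|m|\lec a$. By Lemma \ref{l:line}, the set where $\alpha\geq\vt$ but a given block has fewer than $\vt n/2$ visits to $G$ has measure $\lea1/K\lea1/T$. By Markov's inequality, the set where that block has more than $\vt n/4$ visits to $G\setminus G(\xi_0)$ also has measure $\lea1/T$. There are $O(N^{-\delta}T)$ blocks, so the claim follows.

{\bf Claim 2:} Most $\omega\in G_*$ satisfy $|A(\omega)b_1(\omega)|\lec\xi_2TS$.

By Lemma \ref{l:density}, for most $\omega\in G_*$ there is $m$ with $r/S\leq|m|\leq r$ such that $\omega$ and $\omega+me$ both lie in $G(\xi_2)$. Combining the two parts of Lemma \ref{l:pairs} gives $|me-mA(\omega)b_1(\omega)|\lec\xi_2TS|m|$, which proves the claim.

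Let $G_1$ be the set of regular points of $G_*\cap G(\xi_2)$ that satisfy Claim 2. Let $G_2$ be the set of $\omega\in G_1$ such that $\omega\gamma\in G_1$ for at least $\vt r^4$ elements $\gamma\in B(r)$. By Lemma \ref{l:density}, most points of $G_*$ lie in $G_2$ and satisfy
\begin{equation}\label{e:many}
\#\{|m|\leq a:\omega+me\in G_2\}\geq\vt a .
\end{equation}
Let $W(\omega)$ be the number of pairs $(m,\gamma)$, with $|m|\leq2C_2a$ and $\|\gamma\|\leq N^\eta\ell$, such that $\omega+me$ and $(\omega+me)\gamma$ are both in $G$ but not both in $G(\xi_1)$. Both actions preserve $\mu$, so most $\omega\in G$ satisfy
\begin{equation}\label{e:W}
W(\omega)\lea\frac{a\ell^4}{\xi_1^2T}=\frac{N^{18\delta}}T\,ar^4\leq N^{-1/10}ar^4 .
\end{equation}

Fix $\omega\in G_2$ satisfying \eqref{e:many} and \eqref{e:W}, and write $g=g_\omega$. Call $u\in\Z^4$ {\it good} if $\omega+u\in G(\xi_0)$, and {\it fine} if $\omega+u\in G(\xi_1)$. Rotate $\bH$ so that $b_1(\omega)$ points along the positive $x$-axis. In these coordinates Claim 2 reads
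\begin{equation}\label{e:rankone}
A(\omega)(x,y)=yv+O(\xi_2T|x|)\quad\mbox{for some $v\in\R^4$ with }|v|\sim T .
\end{equation}
The good points used below all satisfy $|u|\leq N^{10}r$ and $\|g(u)\|\leq N^{20}r$. Their slopes are therefore within $O(N^{-20})$ of those of $\omega$, and Lemma \ref{l:pairs} applies to any two of them with $A(\omega)$ and $b_1(\omega)$ as the slopes.

\subsection{Counting close pairs}
Call $(u,u')$ a {\it close pair} if $u=me$ with $|m|\leq a$, both $\omega+u$ and $\omega+u'$ lie in $G_1$, and $\gamma=g(u)^{-1}g(u')$ satisfies
\[
\|\gamma\|\leq r,\qquad|y(\gamma)|\geq t .
\]
Only $O(tr^3)$ elements of $B(r)$ have $|y|<t$. So by \eqref{e:many} there are $\gec\vt^2ar^4$ close pairs. By Lemma \ref{l:pairs}(i) and \eqref{e:rankone}, each of them satisfies
\begin{equation}\label{e:offset}
u'-u=y(\gamma)v+O(\xi_2Tr).
\end{equation}
Thus $u'-u$ lies in a fixed union of $O(1/\xi_2)$ balls of radius $\xi_2Tr$. The number of lines $\cL=u'+\Z e$ that occur is therefore $O(\xi_2^2T^3r^3)\lea T^2r^3$.

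For such a line, let $W_{\cL}$ be the number of pairs $(m,\gamma)$ counted by $W(\omega)$ for which $me+f_{\omega+me}(\gamma)\in\cL$. The next lemma expresses that the curves $g(\Z e)$ and $g(\cL)$ essentially meet only once.

\begin{lemma}\label{l:once}
The number of close pairs with $u'\in\cL$ is $\lea(r/S)^2+W_{\cL}$.
\end{lemma}

Summing over $\cL$ and using \eqref{e:W}, we get
\[
ar^4\lea T^2r^3(r/S)^2+N^{-1/10}ar^4 .
\]
The last term can be absorbed on the left. Since $a\geq N^\delta Tr/S$, we obtain $N^\delta S\lea T$, which is the Shear Lemma.

\subsection{Proof of Lemma \ref{l:once}}
Fix one close pair $(u_0,u_0')$ with $u_0'\in\cL$, and let $\beta=y(g(u_0)^{-1}g(u_0'))$. We assume $t\leq\beta\leq r$; for negative $\beta$ only signs change. We regard the blocks as subsets of $\Z e$, and also, after translation by $u_0'$, as subsets of $\cL$. Since $\omega$ and $\omega+u_0'$ are regular, each block has at least $\vt n/4$ good points.

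For $\xi_0$ small, Lemma \ref{l:pairs}(ii) shows that on either line, up to an additive error $O(r)$, the function $x\circ g$ increases at a rate $\sim S$ along good points. In particular, if its values at two good points of one line differ by $O(\ell)$, then the points are $O(n)$ apart and their images are $O(\ell)$ apart.

Both points of any close pair satisfy $|x\circ g|\leq C_3Sa$, with $C_3$ independent of $C_2$. Consider the integers $j$ with $|j|\ell\leq2C_3Sa$. If $C_2$ is large enough, then for each such $j$ there are blocks $I_j\subseteq\Z e$ and $I_j'\subseteq\cL$ whose good points have $x\circ g=j\ell+O(\ell)$. Choose good points $q_j\in I_j$ and $q_j'\in I_j'$, taking them fine whenever possible. Multiply $g(q_j)$ and $g(q_j')$ on the right by elements of the form $(O(\ell),0,0)$ to obtain points $P_j$ and $P_j'$ with $x=j\ell$. Set
\[
y_j=y(P_j')-y(P_j),\qquad h_j=h(P_j')-h(P_j).
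\]
Since $d(P_j,P_{j+1})+d(P_j',P_{j+1}')\lec\ell$, formula \eqref{e:h} gives
\begin{equation}\label{e:step}
h_{j+1}-h_j=\ell y_j+O(\ell^2).
\end{equation}

The two lines are parallel, so \eqref{e:offset} and \eqref{e:sizes} give $q_j'-q_j=\beta v+O(\xi_1Tr)$ for every $j$. Comparing this with Lemma \ref{l:pairs}(i), and using \eqref{e:rankone} and \eqref{e:slice}, we obtain
\begin{equation}\label{e:y}
|y_j-\beta|\lec\xi\big(\ell+|y_j|+|h_j|^{1/2}\big).
\end{equation}
Here $\xi=\xi_0$ in general, and $\xi=\xi_1$ if $q_j$ and $q_j'$ are fine. For $\xi_0$ small it follows that
\begin{equation}\label{e:ybound}
|y_j|\lec\ell+|h_j|^{1/2}.
\end{equation}

Call $j$ {\it near} if $|h_j|\leq C_4\ell^2$, where $C_4$ is a large constant. Call it {\it exceptional} if it is near and one of $q_j,q_j',q_{j+1},q_{j+1}'$ is not fine. We examine the step from $j$ to $j+1$ in each of the three cases.

{\bf Case 1:} $j$ is not near. By \eqref{e:step} and \eqref{e:ybound}, $|h_{j+1}-h_j|\leq|h_j|/2$.

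{\bf Case 2:} $j$ is near and not exceptional. Then $y_j=\beta+O(\xi_1\ell)$ by \eqref{e:y}. If $u\in\Z e$ is fine and within $O(n)$ of $q_j$, then Lemma \ref{l:pairs}(ii) and \eqref{e:h} give
\begin{equation}\label{e:linear}
\begin{aligned}
y(g(u))&=y(P_j)+O(\xi_1\ell),\\
h(g(u))&=h(P_j)+y(P_j)\big(x(g(u))-j\ell\big)+O(\xi_1\ell^2).
\end{aligned}
\end{equation}
The same holds on $\cL$ with $P_j'$. Applying this to $q_{j+1}$ and $q_{j+1}'$, we find
\begin{equation}\label{e:drift}
h_{j+1}-h_j=\ell\beta+O(\xi_1\ell^2)\geq\ell t/2 .
\end{equation}

{\bf Case 3:} $j$ is exceptional. By \eqref{e:ybound}, the good points of $I_j,I_j',I_{j+1},I_{j+1}'$ have images within $O(\ell)$ of one another. One of these four blocks has no fine point. Pairing its good points with those of a block on the other line produces $(\vt n/4)^2$ pairs counted by $W_{\cL}$. Each block is used for only $O(1)$ values of $j$. So the number $E_{\cL}$ of exceptional indices satisfies
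\begin{equation}\label{e:exceptional}
E_{\cL}\,n^2\lea W_{\cL}.
\end{equation}

Now assign each close pair $(u,u')$ with $u'\in\cL$ to the index $j$ for which $x_u:=x(g(u))-j\ell\in[0,\ell)$. Then $u$ and $u'$ are within $O(n)$ of $q_j$ and $q_j'$ respectively. Hence $j$ is near, provided $C_4$ is large, and $O(n^2)$ pairs are assigned to it. By \eqref{e:exceptional}, the exceptional indices receive $\lea W_{\cL}$ pairs in all.

Suppose $j$ is not exceptional. By \eqref{e:h},
\[
h(g(u'))=h(g(u))+y(g(u))\big(x(g(u'))-x(g(u))\big)+O(r^2).
\]
Inserting \eqref{e:linear} for $u$ and $u'$, and using $|x(g(u'))-x(g(u))|\leq r$ and \eqref{e:sizes}, we get
\[
h_j+\beta x_u=O(r^2).
\]
This confines $x_u$ to an interval of length $O(r^2/t)$. So each of $u$ and $u'$ is confined to an interval of length $\lea r/S$ on its line, and $j$ receives $\lea(r/S)^2$ pairs. It also shows that $j$ receives no pair unless $|h_j|\leq C_5\ell r$, for some constant $C_5$.

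It remains to count the non-exceptional indices with $|h_j|\leq C_5\ell r$. Let $\bar h_j$ be $h_j$ truncated to $[-2C_5\ell r,2C_5\ell r]$. In Case 1, $\bar h_{j+1}=\bar h_j$. In Case 2, $\bar h_{j+1}\geq\bar h_j$ by \eqref{e:drift}, with an increase of at least $\ell t/2$ at each index we are counting. In Case 3, $\bar h_j$ decreases by at most $4C_5\ell r$. Summing over $j$, the number of indices in question is
\[
\lec\frac rt\,(1+E_{\cL})\lea1+E_{\cL}.
\]
They receive $\lea(1+E_{\cL})(r/S)^2\lea(r/S)^2+W_{\cL}$ pairs, by \eqref{e:exceptional}. This proves Lemma \ref{l:once}, and hence the Shear Lemma and the Main Theorem.

\end{document}
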